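\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Recall and Second Chances in Action-Reward Query-Commit Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In action-reward query-commit matching, a policy queries the edges of a bipartite graph one at a time. Each query uses an action, which determines its success probability and its reward. Successful edges must be matched, and each vertex has a patience that limits its number of queries. Derakhshan, Ghasemi and MacRury gave approximation ratios of $1-1/\ee\approx0.6321$ for one-sided patience and $0.5801$ for two-sided patience. Both are essentially the limits of their method: the first is the gap of their linear program, and no contention resolution scheme of the kind they use attains $0.5809$.

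We pass both limits, with ratios of $0.6325$ for one-sided patience and $0.588$ for two-sided patience. In particular, sequential pricing with impatient workers can be approximated strictly better than $1-1/\ee$. We use a configuration linear program that constrains both endpoints of every edge, and we round it by policies that return to edges they earlier left unqueried.
\end{abstract}

\section{Introduction}

In kidney exchange and in labor markets, one learns whether a match works only by attempting it, and participants tolerate only so many attempts. Chen et al.~\cite{Chen} and Bansal et al.~\cite{Bansal} modeled this as \emph{query-commit matching with patience constraints}. Each edge succeeds independently with a known probability, a successful query must be added to the matching, and a vertex $s$ takes part in at most $\ell_s$ queries. The benchmark is the expected reward $\OPT(G)$ of the best adaptive policy.

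Pollner, Roghani, Saberi and Wajc~\cite{PRSW} studied the \emph{sequential pricing problem}, in which every query also names a price. They obtained ratios of $0.426$ when only one side has patience constraints, and $0.395$ when both do. Derakhshan, Ghasemi and MacRury~\cite{DGM} introduced the \emph{action-reward} problem, which contains both models. Here an edge $e$ is queried via an action $a\in\A$, succeeds with probability $q_e(a)$, and then pays $r_e(a)$. On a bipartite graph $G=(U,V,E)$, and up to a factor $1-\eps$, their main theorem gives the ratio $1-1/\ee$ if $\ell_u\in\{1,\infty\}$ for all $u\in U$, and $\frac1{27}(19-67/\ee^3)\approx0.5801$ in general. We improve the ratios for both one-sided and two-sided patience.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G=(U,V,E)$ be a bipartite graph with action set $\A$. Set $\beta=0.6325$ if $\ell_u=\infty$ for all $u\in U$, and $\beta=0.588$ otherwise. There is a randomized policy, running in time $\mathrm{poly}(|G|,|\A|)$, whose expected reward is at least $\beta\cdot\OPT(G)$.
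\end{theorem}

The patience values on $V$ are arbitrary in both cases. To our knowledge, both ratios are new even when $|\A|=1$. The gains are numerically small, but parts (i) and (ii) of the next proposition show that neither is available in the framework of~\cite{DGM}.

\begin{proposition}[Proof in Appendix~\ref{app:limits}]\label{prop:limits}\leavevmode
\begin{enumerate}
\item[(i)] Even without patience constraints, no policy is guaranteed more than a $1-1/\ee$ fraction of the configuration LP of~\cite{DGM}.
\item[(ii)] For patience $2$, no patience random-order contention resolution scheme \cite[Definition~1]{DGM} has a selection guarantee above $\frac34-\frac5{4\ee^2}<0.5809$.
\item[(iii)] No rounding of our LP that queries only suggested edges (Definition~\ref{def:run}) guarantees more than a fraction $1-\ee^{-1/2}(\frac14+\frac1\ee)<0.626$ of every feasible solution.
\end{enumerate}
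\end{proposition}

The natural goal is a ratio of at least $1-1/\ee$ for all patience values. We do not reach it, and part (iii) shows that our two-sided rounding method cannot. We also do not improve on $1-1/\ee$ when $\ell_u\in\{1,\infty\}$ for all $u\in U$ and some $\ell_u$ equals $1$.

\subsection{Technical Overview}

\paragraph{Our configuration LP (Section~\ref{sec:lp}).}
The LP of~\cite{DGM} gives each $v\in V$ a distribution over policies for its star, and constrains each $u\in U$ only in expectation. We give such a distribution to every vertex. Our rounding starts as in~\cite{GKS,BM,DGM}. The vertices of $V$ arrive in random order, run their own policies, and suggest queries to $U$. A query that is turned down is simulated by a coin toss.

\paragraph{Rounding for two-sided patience (Section~\ref{sec:two}).}
If a simulated query succeeds, then $v$ stops, although it is unmatched and the edge is still unqueried. The neighbor $u$ can therefore \emph{recall} this edge at the end, at no cost to any other vertex. Recall is efficient for edges whose success probability is close to $1$. Our LP forces most of the success probability at $u$ onto such edges whenever the matching and patience constraints of $u$ are both nearly tight. In all other cases a greedy rule suffices. We analyze the greedy rule by averaging over edges in proportion to their rewards. A real-rootedness argument then reduces it to the Poisson case.

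\paragraph{Rounding for one-sided patience (Section~\ref{sec:one}).}
Here we add a second round of queries. Derakhshan and Farhadi~\cite{DF} used a second round, together with LP constraints on both sides, to beat $1-1/\ee$ without patience or actions. Two further obstacles arise for us. The first round consumes the patience of $V$, which we control through a second-moment bound. It may also spend an edge on a poor action, so we withhold some edges from it. We select them by comparing two independent runs of the LP policy of $u$.

\paragraph{Solving our LP (Section~\ref{sec:solve}).}
As in~\cite{DGM}, an approximation scheme for stars approximately separates the dual.

\subsection{Further Related Work}

For $|\A|=1$, the ratio $1-1/\ee$ was obtained for one-sided patience by Borodin and MacRury~\cite{BM}, and for unit patience on one side by Brubach et al.~\cite{BGMS}. With $|\A|=1$ and no patience constraints at all, one can compete with the offline optimum. Gamlath, Kale and Svensson~\cite{GKS} obtained $1-1/\ee$ in that setting, with an LP that constrains the stars on both sides. Ours can be viewed as its extension to patience and actions. Their ratio was raised by $0.0014$ in~\cite{DF}, and the best ratio we know of is $0.698$, due to Peng and Tang~\cite{PT}. These algorithms do not limit the number of queries at a vertex.

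We also use the exponential attenuation of Lee and Singla~\cite{LS}, and time-dependent thresholds in the style of Ehsani et al.~\cite{EHKS}.

\subsection{Preliminaries}

Let $\partial(s)$ be the set of edges at $s\in U\cup V$. A policy may query an edge only if the edge has not been queried before and each endpoint $s$ is unmatched and has had fewer than $\ell_s$ queries. A \emph{pair at $s$} is an element $(e,a)$ of $\partial(s)\times\A$. We discard pairs with $q_e(a)r_e(a)\le0$, since a policy can replace such a query by a coin toss without loss. We also discard vertices of patience $0$. Where a finite value is needed, we read $\ell_s=\infty$ as $|U|+|V|$.

We rely on two known results.

\begin{theorem}[{\cite[Theorem 4.2]{DGM}}, building on~\cite{SS}]\label{thm:star}
For every fixed $\eps>0$, when $G$ is a star, a sequence of queries with expected reward at least $(1-\eps)\OPT(G)$ can be found with high probability in polynomial time.
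\end{theorem}

\begin{lemma}[{\cite[Lemma 7]{Baveja}}]\label{lem:poisson}
If $F$ is a sum of independent Bernoulli variables and $k$ is an integer with $\E F<k-1$, then $\P[F<k]\ge\P[\Pois(\E F)<k]$.
\end{lemma}

\section{Our Configuration LP}\label{sec:lp}

A \emph{configuration} of $s$ is a sequence $C=((e_1,a_1),\dots,(e_k,a_k))$ of pairs at $s$ with distinct edges and $k\le\ell_s$. Let $\mathcal C_s$ be the set of these. Put $\pi_C(e_i,a_i)=\prod_{j<i}(1-q_{e_j}(a_j))$, and $\pi_C=0$ on all other pairs. Thus $\pi_C(e,a)$ is the probability of reaching $(e,a)$ when $C$ is followed until its first success. Our LP has nonnegative variables $z_e(a)$ and $p_s(C)$:
\begin{equation}\tag{LP-2}\label{LP}
\begin{aligned}
\text{maximize}\quad&\sum_{e,a}q_e(a)r_e(a)z_e(a)\\
\text{subject to}\quad&z_e(a)\le\sum_{C\in\mathcal C_s}p_s(C)\pi_C(e,a)&&\forall s\in U\cup V,\ (e,a)\text{ at }s,\\
&\sum_{C\in\mathcal C_s}p_s(C)\le1&&\forall s\in U\cup V.
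\end{aligned}
\end{equation}

\begin{theorem}[Proof in Appendix~\ref{app:relax}]\label{thm:relax}
The optimal value $\LP(G)$ of \eqref{LP} is at least $\OPT(G)$.
\end{theorem}

Fix a feasible solution. For a set $S$ of pairs, write
\[
x(S)=\sum_{(e,a)\in S}z_e(a),\qquad y(S)=\sum_{(e,a)\in S}q_e(a)z_e(a),\qquad w(S)=\sum_{(e,a)\in S}q_e(a)r_e(a)z_e(a).
\]
We write $x_e,y_e,w_e$ when $S$ consists of all pairs on the edge $e$, and $x_s,y_s,w_s$ when it consists of all pairs at the vertex $s$. The constraints imply $x_e\le1$, $x_s\le\ell_s$ and $y_s\le1$. The objective is $\sum_{u\in U}w_u$.

\begin{definition}\label{def:run}
A \emph{run} of $s$ draws $C$ with probability $p_s(C)$, and the empty sequence with the remaining probability. It visits the pairs of $C$ in order. A visited pair $(e,a)$ is \emph{suggested} independently with probability $z_e(a)/\sum_{C'}p_s(C')\pi_{C'}(e,a)$. Suggested or not, it receives an independent \emph{outcome}, which is $1$ with probability $q_e(a)$ and $0$ otherwise. The run ends at the first outcome $1$.
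\end{definition}

In both of our policies, each $v\in V$ performs a run at an independent uniform time $t_v\in[0,1]$. A suggested pair may be queried, in which case the query supplies its outcome. All other outcomes are simulated by coin tosses. An outcome has the same law either way, so we may regard the runs as drawn in advance, independently of one another and of the times. In particular, $v$ suggests $(e,a)$ with probability $z_e(a)$. A simulated edge has not been queried, and a later query to it has a fresh outcome.

\section{Rounding \ref{LP} for Two-Sided Patience}\label{sec:two}

Suppose $v$ suggests a pair on the edge $(u,v)$, the pair is not queried, and its outcome is $1$. We then say that $u$ \emph{holds} the pair. After its run, $v$ is unmatched, has patience left, and belongs to no other held pair. Hence $u$ may query a held pair after all runs are over, provided that $u$ is unmatched and has patience left.

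A \emph{rule} for $u$ decides which suggestions to query at once and which held pair to query at the end, subject to the constraints of $u$. Any choice of rules for the vertices of $U$ gives a valid policy.

\begin{theorem}\label{thm:two}
Every $u\in U$ has an efficiently computable rule with expected reward at least $0.5881\,w_u$.
\end{theorem}

We fix $u$ for the rest of this section and write $\ell=\ell_u$.

\subsection{A Greedy Rule}

For an integer $k\ge2$, define
\[
\Psi_k(\lambda)=\begin{cases}\P[\Pois(\lambda)<k],&0\le\lambda\le k-1,\\[2pt]
1-\left(\frac{\lambda}{k-1}\right)^k\P[\Pois(k-1)\ge k],&\lambda>k-1,\end{cases}
\qquad I_k(m,n,b)=\int_0^b\ee^{-mt}\Psi_k(nt)\,dt.
\]

\begin{lemma}[Proof in Appendix~\ref{app:tail}]\label{lem:tail}
The function $\Psi_k$ is decreasing and concave. If $F$ is a sum of independent Bernoulli variables with $\E F\le\lambda$, then $\P[F<k]\ge\Psi_k(\lambda)$.
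\end{lemma}

Let $S$ be a set of pairs at $u$, and let $S_v$ be its part on the edge $(u,v)$. The next definition records what we need in order to combine a rule with recall.

\begin{definition}
A rule is \emph{$b$-tame on $S$} if it queries only suggestions from $S$, does so at once, and matches $u$ only when one of certain events $M_v$, $v\in V$, occurs. The event $M_v$ must depend only on $t_v$, the run of $v$, and independent coins attached to $v$. It must imply that $v$ suggests a pair of $S_v$, and it must have probability at most $1-\ee^{-b\,y(S_v)}$.
\end{definition}

\begin{lemma}\label{lem:greedy}\leavevmode
\begin{enumerate}
\item[(a)] If $x(S)\le X$, some rule that is $1$-tame on $S$ makes at most one query and earns at least $w(S)(1-\ee^{-X})/X$ in expectation.
\item[(b)] Let $k\ge2$, $m,b\in(0,1]$ and $n\ge0$. Suppose that $y(S)\le m$, $x(S)\le m+n$ and $\Psi_k(nb)\ge mb/2$. Then some rule that is $b$-tame on $S$ makes at most $k$ queries and earns at least $w(S)I_k(m,n,b)$ in expectation.
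\end{enumerate}
\end{lemma}

Part (a) is the scheme of~\cite{LS}. We prove the two parts together.

\begin{proof}
Write $B=w(S)$ and $B_v=w(S_v)$, and assume $B>0$.

\emph{The rule.} It has parameters $\kappa_v\in[y(S_v),x(S_v)]$ and $\tau_v\in[0,b]$. Put $\nu_v=x(S_v)-\kappa_v$ and $d_v(t)=\max\{t-\tau_v,0\}$. Call a suggestion from $S_v$ \emph{stopping} if its outcome is $1$. Using an extra coin, also call some suggestions with outcome $0$ stopping, so that $v$ makes a stopping suggestion with probability exactly $\kappa_v$. A suggestion from $S_v$ \emph{passes} if $t_v\in[\tau_v,b]$ and a coin of bias $\ee^{-\kappa_vd_v(t_v)}$ comes up heads. The rule queries a passing suggestion if fewer than $k$ suggestions passed before it and none of those was stopping.

By time $t\le b$, the vertex $v$ has made a passing, stopping suggestion with probability $1-\ee^{-\kappa_vd_v(t)}$. Given that it has not, it has made a passing suggestion with probability
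\[
\gamma_v(t)=\nu_v\,\frac{\ee^{\kappa_vd_v(t)}-1}{\kappa_v},
\]
read as a limit if $\kappa_v=0$. Let $F_v(t)$ be a sum of independent Bernoulli variables with means $\gamma_j(t)$, $j\ne v$, and let $Y(t)=\sum_v\kappa_vd_v(t)$. The expected reward is
\begin{equation}\label{eq:reward}
\int_0^b\ee^{-Y(t)}\sum_{v:\,\tau_v\le t}B_v\,\P[F_v(t)<k]\,dt.
\end{equation}
Let $M_v$ be the event that $v$ makes a passing suggestion with outcome $1$. Since $\kappa_v\ge y(S_v)$, it has probability at most $\int_0^by(S_v)\ee^{-y(S_v)t}\,dt$. So the rule is $b$-tame.

For (a), take $k=b=1$, $\kappa_v=x(S_v)$ and $\tau_v=0$. Then \eqref{eq:reward} equals $B\int_0^1\ee^{-x(S)t}\,dt$.

For (b), choose the $\kappa_v$ with sum $\min\{m,x(S)\}$, so that $\sum_v\nu_v\le n$. Set $\tau_v=\max\{0,\,b-2B_v/(B\kappa_v)\}$, or $\tau_v=0$ if $\kappa_v=0$. Then $\kappa_vd_v(t)/2\le B_v/B$ for all $t\le b$. We will twice use the inequality
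\begin{equation}\label{eq:pade}
\ee^\sigma\le\frac{2+\sigma}{2-\sigma}\qquad(0\le\sigma<2).
\end{equation}

\emph{Averaging over $v$.} Fix $t$ with $W(t):=\sum_{v:\,\tau_v\le t}B_v>0$. Choose $v$ among those with $\tau_v\le t$, with probability $B_v/W(t)$, and let $F=F_v(t)$. The probability generating function of $F$ is
\[
\prod_j(1-\gamma_j+\gamma_j\zeta)\cdot\sum_{v:\,\tau_v\le t}\frac{B_v/W(t)}{1-\gamma_v+\gamma_v\zeta}.
\]
If $\operatorname{Im}\zeta>0$, the product is nonzero, and the sum either has negative imaginary part or equals $1$. So this polynomial has only real roots. Its coefficients are nonnegative, so it factors into generating functions of Bernoulli variables. Thus $F$ is itself distributed as a sum of independent Bernoulli variables. By \eqref{eq:pade},
\[
\E F\le\sum_j\gamma_j(t)\Bigl(1-\frac{B_j}B\Bigr)\le\sum_j\nu_jd_j(t)\,\frac{1-B_j/B}{1-\kappa_jd_j(t)/2}\le nt.
\]
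Lemma~\ref{lem:tail} now shows that \eqref{eq:reward} is at least $\int_0^b\ee^{-Y(t)}W(t)\Psi_k(nt)\,dt$.

\emph{Removing the start times.} Let $\alpha(t)=B\int_t^b\ee^{-m(t'-t)}\Psi_k(nt')\,dt'$, so that $\alpha(0)=B\,I_k(m,n,b)$ and $\alpha'=m\alpha-B\Psi_k(nt)$. Integrating the derivative of $\ee^{-Y}\alpha$ gives
\begin{align*}
\int_0^b\ee^{-Y}W\Psi_k(nt)\,dt-\alpha(0)&=\int_0^b\ee^{-Y}\bigl[(m-Y')\alpha-(B-W)\Psi_k(nt)\bigr]dt\\
&\ge\int_0^b\ee^{-Y}\sum_{v:\,\tau_v>t}\bigl[\kappa_v\alpha(t)-B_v\Psi_k(nt)\bigr]dt.
\end{align*}
If $\tau_v>t$, then $B_v<\kappa_vB(b-t)/2$. It therefore suffices to prove $\alpha(t)\ge B(b-t)\Psi_k(nt)/2$ for $t<b$. Put $\sigma=m(b-t)\le1$. By hypothesis, $\Psi_k(nb)\ge\frac\sigma2\Psi_k(nt)$. Concavity of $\Psi_k$ and \eqref{eq:pade} then give
\[
\frac{\alpha(t)}{B(b-t)\Psi_k(nt)}\ge\int_0^1\ee^{-\sigma\lambda}\Bigl(1-\lambda+\frac{\sigma\lambda}2\Bigr)d\lambda
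=\frac12+\frac{(1-\sigma)\bigl[(2+\sigma)\ee^{-\sigma}-(2-\sigma)\bigr]}{2\sigma^2}\ge\frac12.\qedhere
\]
\end{proof}

\subsection{Recall}

\begin{lemma}\label{lem:recall}
Partition the pairs at $u$ into sets $L$ and $H$. Consider a rule that is $b$-tame on $L$ and makes at most $\ell-1$ queries. Suppose that
\begin{equation}\label{eq:recall}
\ee^{-b\,y(L)}\bigl(1-\ee^{-y(S)}\bigr)\ge\beta\,x(S)\qquad\text{for all }S\subseteq H.
\end{equation}
Extend the rule as follows: if $u$ is unmatched at the end, query the held pair of $H$ with the largest $q_e(a)r_e(a)$, if there is one. This adds at least $\beta\,w(H)$ to the expected reward.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $S^\lambda$ consist of the pairs of $H$ with $q_e(a)r_e(a)>\lambda$. The event that $u$ holds a pair of $S^\lambda_v$ has probability $y(S^\lambda_v)$ and is disjoint from $M_v$. By independence over $v$, the probability that no $M_v$ occurs and $u$ holds a pair of $S^\lambda$ is
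\begin{align*}
\prod_v(1-\P[M_v])-\prod_v\bigl(1-\P[M_v]-y(S^\lambda_v)\bigr)
&\ge\prod_v(1-\P[M_v])\Bigl(1-\prod_v\bigl(1-y(S_v^\lambda)\bigr)\Bigr)\\
&\ge\ee^{-b\,y(L)}\bigl(1-\ee^{-y(S^\lambda)}\bigr)\ge\beta\,x(S^\lambda).
\end{align*}
On this event, the final query uses a pair of $S^\lambda$. Integrate over $\lambda$, using $\int_0^\infty x(S^\lambda)\,d\lambda=w(H)$.
\end{proof}

Let $\delta=\ell-x_u$ and $\varphi=1-y_u$ be the slacks in the patience and matching constraints of $u$. The next lemma shows that recall applies when both are small. It is where we use the configurations of $u$.

\begin{lemma}\label{lem:structure}
Let $\theta\in(0,1)$ and $c=\theta/(1-\theta)$. Let $H$ consist of the pairs at $u$ with $q_e(a)\ge\theta$, and $L$ of the others. Put $\mu=y(L)$ and $f=x(H)-y(H)$. Then
\[
\mu+cf\le\delta+c\varphi\qquad\text{and}\qquad x(L)\le\ell-1+(1+c)\varphi.
\]
\end{lemma}

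\begin{proof}
In a run of $u$, charge each visited pair $1-\theta+\min\{q_e(a),\theta\}$. The first $\ell-1$ positions cost at most $(1-\theta)(\ell-1)+P$ in expectation, where $P$ is the probability of an outcome $1$ among them. Position $\ell$ costs at most $1$ and is reached with probability at most $1-P$. Therefore
\[
(1-\theta)(\ell-\delta)+\mu+\theta\,x(H)\le(1-\theta)(\ell-1)+1.
\]
Substituting $x(H)=1-\varphi-\mu+f$ gives the first claim. The second follows from the first, because $x(L)=\ell-\delta-x(H)\le\ell-1+\varphi+\mu-\delta$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:two}}

Let $\beta=0.5881$. If $\ell=1$, Lemma~\ref{lem:greedy}(a) gives the ratio $1-1/\ee$. Every numerical bound below comes from evaluating a closed-form expression at a single point. The integrands are piecewise polynomials times exponentials.

\paragraph{Patience $\ell\ge7$.}
We have $\Psi_\ell(\ell-1)\ge1/2$, since an integer mean of a Poisson variable is also its median. So Lemma~\ref{lem:greedy}(b) gives the ratio $I_\ell(1,\ell-1,1)$. For $n\le\ell-1$ and $N\sim\Pois(n+1)$,
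\begin{equation}\label{eq:closed}
I_\ell(1,n,1)=1-\E\Bigl[\bigl(\tfrac n{n+1}\bigr)^{\min\{N,\ell\}}\Bigr].
\end{equation}
To see this, mark each point of a Poisson process of rate $n+1$ on $[0,1]$ with probability $1/(n+1)$. Both sides are the probability that one of the first $\ell$ points is marked.

For $n=\ell-1$ and $\ell=7,\dots,11$, the value of \eqref{eq:closed} exceeds $0.589$, $0.591$, $0.593$, $0.594$ and $0.596$, respectively. For larger $\ell$, put $\eta=1-1/\ell$. Then $\E\eta^N=1/\ee$ and $\eta^{\min\{N,\ell\}}-\eta^N\le(N-\ell)^+/(\ee\ell)$. Also $\E(N-\ell)^+=\ell\,\P[N=\ell]\le\ell/\sqrt{2\pi\ell}$. Hence
\[
I_\ell(1,\ell-1,1)\ge1-\frac1\ee-\frac1{\ee\sqrt{2\pi\ell}},
\]
which exceeds $0.589$ for $\ell\ge12$.

\paragraph{Patience $2\le\ell\le6$.}
We use the following parameters, and distinguish two cases.
\[
\begin{array}{c|cccccc}
&\delta_0&\varphi_0&\theta&c&D&b\\\hline
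\ell=2&0.11&0.055&2/3&2&0.11&1\\
3\le\ell\le6&0.16&0.047&3/4&3&0.16&0.87
\end{array}
\]

\emph{Case 1: $\delta/\delta_0+\varphi/\varphi_0\ge1$.} Choose $\delta'\le\delta$ and $\varphi'\le\varphi$ with $(\delta',\varphi')$ on the segment from $(\delta_0,0)$ to $(0,\varphi_0)$. Apply Lemma~\ref{lem:greedy}(b) to all pairs at $u$, on the whole interval $[0,1]$, with $k=\ell$, $m=1-\varphi'$ and $n=\ell-1-\delta'+\varphi'$. This is allowed because $\Psi_\ell(n)\ge1-1.055^2\cdot0.385>1/2$. The resulting ratio is at least
\[
J(\delta',\varphi')=\int_0^1\ee^{-t}(1+\varphi't)\,\Psi_\ell(nt)\,dt.
\]
Along the segment, $1+\varphi't$ is positive, affine and increasing, while $\Psi_\ell(nt)$ is concave and decreasing. Their product is therefore concave, so $J$ is smallest at an endpoint. The endpoint values all exceed $\beta$:
\[
\begin{array}{c|ccccc}
\ell&2&3&4&5&6\\\hline
J(\delta_0,0)\ge&0.5895&0.5882&0.5887&0.590&0.591\\
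J(0,\varphi_0)\ge&0.5886&0.58818&0.591&0.594&0.596
\end{array}
\]

\emph{Case 2: $\delta/\delta_0+\varphi/\varphi_0<1$.} Define $L,H,\mu,f$ as in Lemma~\ref{lem:structure}. Since $D=\max\{\delta_0,c\varphi_0\}$, that lemma gives
\[
\mu+cf\le D\qquad\text{and}\qquad x(L)\le\ell-1+(1+c)\varphi_0.
\]
If $\ell=2$, apply Lemma~\ref{lem:greedy}(a) to $L$ with $X=1.165$. It earns at least $0.590\,w(L)$. If $\ell\ge3$, apply Lemma~\ref{lem:greedy}(b) to $L$ with $k=\ell-1$, $m=0.16$ and $n=k+0.028$. Here $\Psi_k(nb)>0.17>mb/2$. The value $I_k(m,n,b)$ exceeds $0.589$ for $k=2$, and exceeds $0.64$ for $k=3,4,5$. In each case the rule is $b$-tame on $L$, makes at most $\ell-1$ queries, and earns at least $\beta\,w(L)$.

It remains to verify \eqref{eq:recall}. Let $S\subseteq H$ and $y=y(S)$. Then $y\le1-\mu$ and $x(S)\le\min\{y/\theta,\,y+f\}$. For $y\le cf$,
\[
\ee^{-b\mu}(1-\ee^{-y})\ge y\,\ee^{-b\mu-y/2}\ge\theta\ee^{-bD}\cdot\frac y\theta\ge0.597\cdot\frac y\theta.
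\]
For $cf\le y\le1-\mu$, we show that the concave function $y\mapsto\ee^{-b\mu}(1-\ee^{-y})-\beta(y+f)$ is nonnegative at both ends. At $y=cf$ this was just proved, since there $y+f=y/\theta$. At $y=1-\mu$ the function is at least
\[
g(\mu)=\ee^{-b\mu}-\ee^{(1-b)\mu-1}-\beta\Bigl(1-\mu+\frac{D-\mu}c\Bigr).
\]
For both rows of parameters, $g'\le-b\ee^{-bD}-(1-b)/\ee+\beta/\theta<0$ on $[0,D]$, and $g(D)>0.0004$. So \eqref{eq:recall} holds, and Lemma~\ref{lem:recall} adds $\beta\,w(H)$. \qed

\section{Rounding \ref{LP} for One-Sided Patience}\label{sec:one}

\begin{theorem}\label{thm:one}
Suppose $\ell_u=\infty$ for all $u\in U$. Then Algorithm~\ref{alg:one} earns at least $(1-\frac1\ee+\frac1{2400})\,w_u$ in expectation at every $u\in U$.
\end{theorem}

Call a pair $(e,a)$ at $u\in U$ \emph{high} if $r_e(a)\ge w_u/2$. Let $h_e$ be the value of $y$ on the high pairs of $e$, and put
\[
h_u=\sum_{e\in\partial(u)}h_e\le1,\qquad\rho_e=1-x_e+h_e\le1.
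\]
We will see that $\rho_e$ measures how often the first round leaves $e$ available. It can be small on every edge. The next lemma shows that much of the reward then comes from actions of small total probability.

\begin{lemma}\label{lem:tworuns}
One can efficiently compute values $0\le z^*_e(a)\le z_e(a)$ with $\sum_az^*_e(a)\le\rho_e$, such that $T_e:=\sum_aq_e(a)r_e(a)z_e^*(a)$ satisfies $\sum_{e\in\partial(u)}T_e\ge h_u^2w_u/4$ for every $u\in U$.
\end{lemma}

\begin{proof}
Draw one configuration $C$ from $p_u$, and perform two independent runs of $u$ on it. Say that a run \emph{wins at $e$} if it suggests a high pair on $e$ with outcome $1$. Let $\mathcal E_e$ be the event that the second run either makes no suggestion on $e$ or wins at $e$. Then $\P[\mathcal E_e]=\rho_e$. Let $z^*_e(a)$ be the probability that the first run suggests $(e,a)$ and $\mathcal E_e$ occurs. The two upper bounds on $z^*$ are immediate.

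Suppose that the first run wins at $e$, and the second wins at the same or an earlier position. Then $\mathcal E_e$ occurs. If $h(C)$ is the probability that a run on $C$ wins, then by symmetry this happens for some $e$ with probability at least $\E[h(C)^2]/2\ge h_u^2/2$. So $q_e(a)z^*_e(a)$ sums to at least $h_u^2/2$ over the high pairs. Each of them has reward at least $w_u/2$.
\end{proof}

Call $e$ \emph{plain} if $\rho_ew_e\ge T_e/4$, and \emph{reserved} otherwise. Set $\tau=0.8$ and $t_0=\tau-\ln2$. A pair is \emph{eligible} at time $t$ if it is high or $t\ge t_0$. Define
\[
Y_e(t)=h_et+(y_e-h_e)\max\{t-t_0,0\},\qquad Y_u(t)=\sum_{e\in\partial(u)}Y_e(t).
\]
Note that $Y_u'\le1$.

\begin{algo}\label{alg:one}\leavevmode
\begin{enumerate}
\item \emph{Setup.} Make the following draws independently.
\begin{itemize}
\item Each edge $e$ draws $\xi_e$ and $\chi_e$ uniformly from $[0,1]$.
\item Each $u\in U$ draws a deadline $D_u\ge\tau$ with $\P[D_u>t]=\ee^{Y_u(t)-t}$ for $t\in[\tau,1]$.
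\item Each edge $e=(u,v)$ with $t_v\ge\tau$ draws at most one \emph{spare action}. It draws $a$ with probability $z_e(a)/3$ if $e$ is plain, and $z^*_e(a)/3$ if $e$ is reserved.
\end{itemize}
\item \emph{First round.} The vertices of $V$ perform their runs. A suggestion on $e=(u,v)$ \emph{passes} if it is eligible at time $t_v$ and $\xi_e\le\ee^{-Y_e(t_v)}$. If it passes and has outcome $1$, real or simulated, then $v$ \emph{hits} $u$. Query a passing suggestion if $u$ has not yet been hit and $t_v<D_u$, except when $e$ is reserved and has a spare action.
\item \emph{Second round.} An edge $e=(u,v)$ is \emph{ready} if it has a spare action, no vertex other than $v$ hit $u$, $D_u>1$, and $\xi_e>1-\ee^{-Y_e(1)}$. It is \emph{live} if it is ready and was not queried in the first round. Go through the live edges in increasing order of $\chi_e$. Query each via its spare action if both endpoints are unmatched and $v$ has patience left.
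\end{enumerate}
\end{algo}

For $e=(u,v)$, the vertex $v$ hits $u$ by time $t$ with probability $1-\ee^{-Y_e(t)}$. Different vertices of $V$ hit independently, and each hits at most one vertex.

\subsection{The First Round}

\begin{lemma}\label{lem:first}
The expected first-round reward at $u$ is at least
\[
\Bigl(1-\frac1\ee+0.0026\,(1-h_u)\Bigr)w_u-\frac{0.0815}3\sum_{e\in\partial(u)\text{ reserved}}\rho_ew_e.
\]
\end{lemma}

\begin{proof}
First ignore the exception for reserved edges, which does not affect the hits. An eligible suggestion at time $t$ is then queried with probability $\ee^{-Y_u(t)}$ if $t<\tau$, and $\ee^{-t}$ if $t\ge\tau$. So the interval $[\tau,1]$ contributes $(\ee^{-\tau}-\ee^{-1})w_u$.

Let $W(t)$ be the value of $w$ on the pairs at $u$ that are eligible at time $t$, and let $\alpha(t)=(1-\ee^{t-\tau})w_u$. Since $\alpha'=\alpha-w_u$ and $\alpha(\tau)=0$, the interval $[0,\tau]$ contributes
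\[
\int_0^\tau\ee^{-Y_u}W\,dt=\alpha(0)+\int_0^\tau\ee^{-Y_u}\bigl[(1-Y_u')\alpha-(w_u-W)\bigr]dt.
\]
For $t\ge t_0$ the bracket is nonnegative. For $t<t_0$ we have $Y_u'=h_u$ and $w_u-W\le(1-h_u)w_u/2$. So the last integral is at least
\[
(1-h_u)w_u\int_0^{t_0}\ee^{-t}\bigl(\tfrac12-\ee^{t-\tau}\bigr)dt=(1-h_u)w_u\bigl(\tfrac12-(1+t_0)\ee^{-\tau}\bigr)\ge0.0026\,(1-h_u)w_u.
\]
Finally, given $t_v\ge\tau$, a reserved edge $e=(u,v)$ has a spare action with probability at most $\rho_e/3$. The exception therefore costs at most $(\ee^{-\tau}-\ee^{-1})\rho_ew_e/3$ on this edge, and $\ee^{-\tau}-\ee^{-1}<0.0815$.
\end{proof}

\subsection{The Second Round}

\begin{lemma}\label{lem:second}
Let $e=(u,v)$. Given $t_v=t\ge\tau$, the spare action of $e$, and that $e$ is live, the second round queries $e$ with probability at least $0.55\,t-0.15$.
\end{lemma}

\begin{proof}
Condition also on the run of $v$, on $\xi_e$, and on $\chi_e=\chi$. What remains of the event that $e$ is live is that $D_u>1$ and no $v'\ne v$ hits $u$. Write $\omega=\ee^{-t}<1/2$ and $\ell=\ell_v$.

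For $g=(u',v)\ne e$, let $A_g$ indicate that no vertex hits $u'$ before time $t$, that $D_{u'}>t$, and that $\xi_g\le\ee^{-Y_g(t)}$. The first round queries $g$ only if $A_g=1$. Under our conditioning, the vertices $v'\ne v$ remain independent. Each of them hits at most one vertex, so being told that it misses $u$ only makes its other hits more likely. For the same reason, it misses two given vertices with probability at most the product of the two separate probabilities. Hence, for distinct $g,g'$,
\begin{equation}\label{eq:neg}
\E A_g\le\omega,\qquad\E[A_gA_{g'}]\le\E A_g\cdot\E A_{g'}.
\end{equation}
In the same way, each $f\in\partial(v)\setminus\{e\}$ satisfies
\begin{equation}\label{eq:ready}
\P[f\text{ is ready with spare action }a,\text{ and }\chi_f<\chi]\le\frac{\chi\,z_f(a)}{3\ee}.
\end{equation}
The argument for \eqref{eq:neg} still applies to $g,g'\notin\{e,f\}$ if we also condition on the event in \eqref{eq:ready}.

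If $e$ is not queried, then one of the following four events occurs.

\emph{(1) After the first round, $v$ is matched or has no patience left.} Then the last edge $g$ visited by $v$ was queried. So $g\ne e$ and $A_g=1$, which has probability at most $\omega$.

\emph{(2) An earlier second-round query matches $v$.} By \eqref{eq:ready} and $y_v\le1$, this has probability at most $\chi/(3\ee)$.

\emph{(3) The vertex $v$ starts the second round with patience $K\ge1$, and at least $K$ live edges at $v$ precede $e$.} The indicator of this event is at most the sum of $1/K$ over those edges $f$. If $f$ is live, then $K\ge K_f:=\ell-\sum_gA_g$, where $g$ ranges over the at most $\ell$ visited edges other than $e$ and $f$. Condition on the event in \eqref{eq:ready}. By \eqref{eq:neg}, $K_f$ has mean $M\ge(1-\omega)\ell$ and variance at most $\omega(1-\omega)\ell$. For integers $k\ge0$,
\[
\frac1{\max\{k,1\}}\le\frac2M-\frac k{M^2}+\frac{(k-M)^2}{M^2}.
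\]
This is clear for $k=0$. For $k\ge1$, it becomes an equality once the last term is divided by $k$. Taking expectations gives $\E[1/\max\{K_f,1\}]\le\frac{1+\omega}{(1-\omega)\ell}$. Now sum \eqref{eq:ready} over $f$ and $a$, and use $x_v\le\ell$. This bounds the probability of (3) by $\frac\chi{3\ee}\cdot\frac{1+\omega}{1-\omega}$.

\emph{(4) An earlier second-round query on some $f=(u,v')$ matches $u$.} This requires $t_{v'}\ge\tau$, $\chi_f<\chi$, $\xi_f>1-\ee^{-Y_f(1)}$, and a spare action whose fresh outcome is $1$. Unconditionally, these hold together with probability at most $(1-\tau)\chi\,\ee^{-Y_f(1)}y_f/3$. Our conditioning on $v'$ has probability $\ee^{-Y_f(1)}$. Summing over $f$ bounds the probability of (4) by $(1-\tau)\chi/3$.

Averaging over $\chi$, we find that $e$ is queried with probability at least
\[
1-\ee^{-t}-\frac1{3\ee(1-\ee^{-t})}-\frac1{30}.
\]
This is concave in $t$. It exceeds $0.29$ at $t=0.8$ and $0.40$ at $t=1$, which proves the lemma.
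\end{proof}

\subsection{Proving Theorem~\ref{thm:one}}

We claim that every edge $e=(u,v)$ gains at least $T_e/600$ in the second round, after subtracting its loss in Lemma~\ref{lem:first}. We use
\[
\frac1\ee\int_\tau^1(0.55t-0.15)\,dt>0.02538,\qquad\frac1\ee\int_\tau^1t\,(0.55t-0.15)\,dt>0.0229.
\]
The probability that $D_u>1$ and no vertex other than $v$ hits $u$ is $\ee^{Y_e(1)-1}$.

Suppose $e$ is reserved. Given $t_v=t\ge\tau$ and a spare action, $e$ is not queried in the first round, so it is live with probability $1/\ee$. By Lemma~\ref{lem:second} and $\rho_ew_e<T_e/4$, its net gain is at least
\[
\tfrac13\bigl(0.02538-\tfrac14\cdot0.0815\bigr)T_e\ge T_e/600.
\]

Suppose $e$ is plain. It is not queried in the first round if $v$ makes no suggestion on it, or if $\xi_e>\ee^{-Y_e(t_v)}$. Given $t_v=t\ge\tau$ and a spare action, it is therefore live with probability at least
\[
\ee^{Y_e(1)-1}\Bigl[(1-x_e)\ee^{-Y_e(1)}+x_e\min\bigl\{\ee^{-Y_e(1)},\,1-\ee^{-Y_e(t)}\bigr\}\Bigr]
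\ge\frac t\ee\,(1-x_e+x_eh_e)\ge\frac t\ee\Bigl(\rho_e-\frac{\rho_e^2}4\Bigr).
\]
The first inequality uses $\ee^{Y_e(1)}(1-\ee^{-Y_e(t)})\ge Y_e(t)\ge th_e$. The second uses $(1-x_e)h_e\le\rho_e^2/4$. Moreover, $(\rho_e-\rho_e^2/4)w_e\ge\frac{15}{64}T_e$. This follows from $\rho_ew_e\ge T_e/4$ when $\rho_e\le1/4$, and from $w_e\ge T_e$ when $\rho_e>1/4$. By Lemma~\ref{lem:second}, the gain is at least $\frac13\cdot0.0229\cdot\frac{15}{64}T_e\ge T_e/600$.

This proves the claim. By Lemmas~\ref{lem:tworuns} and~\ref{lem:first}, the expected reward at $u$ is at least
\[
\Bigl(1-\frac1\ee+0.0026\,(1-h_u)+\frac{h_u^2}{2400}\Bigr)w_u\ge\Bigl(1-\frac1\ee+\frac1{2400}\Bigr)w_u,
\]
since $h_u^2\ge1-2(1-h_u)$. \qed

\section{Approximately Solving \ref{LP}}\label{sec:solve}

\begin{proposition}\label{prop:solve}
For every fixed $\eps>0$, a feasible solution to \eqref{LP} with polynomial support and value at least $(1-2\eps)\LP(G)$ can be found with high probability in polynomial time.
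\end{proposition}

\begin{proof}
We use approximate separation, as in~\cite{Jansen,DGM}. The dual minimizes $\sum_s\alpha_s$ over nonnegative $\alpha$ and $\lambda$, subject to
\begin{align*}
\lambda_u(e,a)+\lambda_v(e,a)&\ge q_e(a)r_e(a)&&\text{for all pairs }(e,a)\text{ with }e=(u,v),\\
\alpha_s&\ge\sum_{e,a}\pi_C(e,a)\lambda_s(e,a)&&\text{for all }s\in U\cup V,\ C\in\mathcal C_s.
\end{align*}
The first family can be checked directly. In the second, the right side is the expected reward of $C$ on the star of $s$ with rewards $\lambda_s(e,a)/q_e(a)$. So Theorem~\ref{thm:star} either finds a violated constraint or shows that $(\alpha/(1-\eps),\lambda)$ is feasible.

Run the ellipsoid method with this oracle and the added constraint $\sum_s\alpha_s\le R$. If $R<(1-\eps)\LP(G)$, no point is accepted. Whenever no point is accepted, the polynomially many constraints found are jointly infeasible. By duality, \eqref{LP} restricted to their configurations then has value at least $R$. A binary search on $R$ completes the proof.
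\end{proof}

\section{Putting It All Together: Proving Theorem~\ref{thm:main}}

Apply Proposition~\ref{prop:solve} with $\eps=10^{-5}$ and failure probability at most $\eps$. By Theorem~\ref{thm:relax}, the solution has expected value at least $(1-3\eps)\OPT(G)$. If $\ell_u=\infty$ for all $u\in U$, round it by Theorem~\ref{thm:one}. This gives the ratio $(1-3\eps)(1-\frac1\ee+\frac1{2400})>0.6325$. Otherwise, use the rules of Theorem~\ref{thm:two}, which give $(1-3\eps)\cdot0.5881>0.588$. Both roundings run in polynomial time. \qed

\appendix

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

Each example is a star with center $u\in U$, one action and unit rewards. We let $n\to\infty$.

(i) Take $n$ edges with success probability $1/n$. The LP of~\cite{DGM} can query each with probability $1$, so its value is $1$. The optimal policy earns $1-(1-1/n)^n\to1-1/\ee$.

(ii) Take $n$ edges with success probability $1/2$, each suggested with probability $2/n$. This is a valid input for patience $2$. A scheme with guarantee $\alpha$ matches $u$ with probability at least $\alpha$. It makes at most $\min\{N,2\}$ queries, where the number $N$ of suggestions tends to $\Pois(2)$. So in the limit $\alpha\le1-\E\,2^{-\min\{N,2\}}=\frac34-\frac5{4\ee^2}$.

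(iii) Let $\ell_u=2$. Take $n$ edges with success probability $1/2$ and $z_e=1/n$, and $n$ edges with success probability $1$ and $z_e=1/(2n)$. These are the query probabilities when $u$ tries a random edge of the first kind and then a random edge of the second kind. So $z$ extends to a feasible solution of \eqref{LP} with value $1$. In the limit, no edge of the second kind is suggested with probability $\ee^{-1/2}$. Independently, $N\sim\Pois(1)$ edges of the first kind are suggested. Hence $u$ stays unmatched with probability at least $\ee^{-1/2}\,\E\,2^{-\min\{N,2\}}=\ee^{-1/2}(\frac14+\frac1\ee)$. \qed

\section{Proof of Theorem~\ref{thm:relax}}\label{app:relax}

Let $z_e(a)$ be the probability that an optimal policy queries $e$ via $a$. The objective value of $z$ is $\OPT(G)$. Draw the results of all possible queries in advance. Fix a vertex $s$, and condition on the policy's coins and on the results outside $\partial(s)$. Let $C\in\mathcal C_s$ be the sequence of pairs at $s$ that the policy would query if all queries at $s$ failed. In the actual execution, the policy queries a pair of $C$ exactly when all earlier pairs of $C$ fail, and it queries no other pair at $s$. The results on $\partial(s)$ are independent of $C$, so $z_e(a)=\E[\pi_C(e,a)]$. Take $p_s$ to be the law of $C$. \qed

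\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

On $[0,k-1]$, the derivative of $\Psi_k$ is $-\P[\Pois(\lambda)=k-1]$, which is nonpositive and decreasing. The second piece is clearly decreasing and concave. At $\lambda=k-1$, the right derivative is
\[
-\tfrac k{k-1}\P[\Pois(k-1)\ge k]\le-\tfrac k{k-1}\P[\Pois(k-1)=k]=-\P[\Pois(k-1)=k-1],
\]
and the last expression is the left derivative. So $\Psi_k$ is decreasing and concave.

By monotonicity, we may assume $\E F=\lambda$. For $\lambda\le k-1$, the bound follows from Lemma~\ref{lem:poisson} and continuity. For $\lambda>k-1$, keep each summand independently with probability $(k-1)/\lambda$. This gives a Bernoulli sum $F'$ of mean $k-1$, and
\[
\Bigl(\frac{k-1}\lambda\Bigr)^k\P[F\ge k]\le\P[F'\ge k]\le\P[\Pois(k-1)\ge k].
\]
Rearranging gives the claim. \qed

\end{document}
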